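\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Reduction}

\newcommand{\opt}[1]{\ensuremath{\varphi(#1)}}

\title{Minimum Fill-In: Hardness Directly from Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The minimum fill-in problem asks for the least number $k$ of edges
  whose addition makes an $n$-vertex graph chordal.  Cao and Sandeep
  [SODA 2017] proved that it has no polynomial time approximation
  scheme unless P $=$ NP, whether one counts the added edges or all
  edges of the result.  They also gave conditional lower bounds that
  exclude time $2^{O(n^{1-\delta})}$ for some fixed approximation
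  ratio, and time $2^{O(k^{1/2-\delta})}\cdot n^{O(1)}$ for exact
  solutions.  Their proof goes from the PCP theorem through the
  inapproximability of vertex cover on graphs of bounded degree, and
  analyzes the two objectives separately.

  We prove all these results in about a page, by one reduction from
  the formulas given by the PCP theorem.  We keep the padding gadget
  of Cao and Sandeep, but need no degree reduction, no hardness result
  for vertex cover, and no coloring theorem.  A single additive gap
  serves both objectives.  Independently, we show that the
  parameterized bound does not need the PCP theorem at all: it follows
  from an exact formula relating minimum fill-in to maximum cut.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian elimination on a sparse symmetric matrix creates new nonzero
entries, and how many it creates depends on the order of the pivots.
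Rose~\cite{rose} showed that choosing the best order amounts to making
the graph of the matrix \emph{chordal} with as few new edges as
possible; a graph is chordal if each of its cycles on four or more
vertices has a chord.  Yannakakis~\cite{yannakakis} proved this problem
NP-hard.

A solution can be measured in two ways.  Following Cao and
Sandeep~\cite{cao}, we speak of \emph{minimum fill-in} when only the
new edges are counted, and of \emph{chordal completion} when the old
ones are counted as well.  Natanzon et al.~\cite{natanzon} gave an
approximation algorithm for the former and Agrawal et
al.~\cite{agrawal} for the latter, neither with a constant ratio.  Wu
et al.~\cite{wu} excluded constant ratios for chordal completion under
the Small Set Expansion Conjecture.  The first inapproximability result
under P $\ne$ NP is due to Cao and Sandeep.

\begin{theorem}[\cite{cao}]\label{thm:no-ptas}
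  Unless P $=$ NP, neither minimum fill-in nor chordal completion
  admits a polynomial time approximation scheme.
\end{theorem}

Their other two results assume the Exponential Time Hypothesis
(\textsc{eth}), that \textsc{3sat} has no $2^{o(s)}$-time algorithm.
Here $s$ is the \emph{size} of the formula, its number of variables
plus its number of clauses.  Refutations of \textsc{eth} were announced
in October 2026; see~\cite{mit}.  We therefore use the Satisfiability
Hypothesis (\textsc{sh}) of Stearns and Hunt~\cite{stearns}, which is
still open, in the form of \cite[Section~2.1]{mit}: for no $\delta>0$
can \textsc{3sat} be solved in time $2^{O(s^{1-\delta})}$.  Since
\textsc{eth} trivially implies \textsc{sh}, the next two statements
contain the original ones.  (The argument of~\cite{cao} also survives
this change of hypothesis.)

\begin{theorem}[cf.~\cite{cao}]\label{thm:subexp}
  Under \textsc{sh}, there is a constant $\epsilon>0$ such that, for
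  every $\delta>0$, neither minimum fill-in nor chordal completion can
  be approximated within ratio $1+\epsilon$ in time
  $2^{O(n^{1-\delta})}$ on $n$-vertex graphs.
\end{theorem}

The parameterized problem asks whether $k$ new edges suffice.  Fomin
and Villanger~\cite{fomin} solved it in time
$2^{O(\sqrt{k}\log k)}+n^{O(1)}$, and the exponent of $k$ is best
possible.

\begin{theorem}[cf.~\cite{cao}]\label{thm:param}
  Under \textsc{sh}, for no $\delta>0$ can the parameterized minimum
  fill-in problem be solved in time
  $2^{O(k^{1/2-\delta})}\cdot n^{O(1)}$.
\end{theorem}

Let us recall how these theorems were obtained; we know of no simpler
proof in the literature.  The PCP theorem supplies formulas that are
either satisfiable or far from satisfiable.  A degree reduction based
on expanders, followed by a reduction to graphs, shows that vertex
cover is hard to approximate on graphs of bounded degree, both in
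polynomial time~\cite{py,alimonti} and in subexponential
time~\cite{marx,bekp}.  Cao and Sandeep start from these results.  They
set aside certain complete components, color the rest by Brooks'
theorem, and attach a large clique that has one block of vertices for
each color.  They then carry the approximation ratio through the
construction, once for each objective.

Two observations remove all of these steps except the first and the
attachment of the clique.  First, the degree bound is there to supply a
coloring with few colors, and \emph{a formula comes with such a
coloring}.  In Karp's graph on the occurrences of literals~\cite{karp},
two occurrences conflict if they share a clause or contradict each
other.  Its degrees are unbounded, but conflicting occurrences differ
in their position within the clause or in their sign, so six colors
suffice.  Second, there is no need to follow ratios.  Both objectives
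are smaller than $n^2$, so an \emph{additive} gap of $\epsilon n^2$
settles both.  The outcome is the following statement, which yields
the three theorems in a few lines.

\begin{theorem}\label{thm:gap}
  There are constants $\epsilon,c>0$ and a polynomial-time algorithm
  that turns a \textsc{3sat} formula of size $s$ into a graph $H$ on
  $n=O(s\log^c s)$ vertices and an integer $k\le n^2$ with the
  following property.  If the formula is satisfiable, then $k$ new
  edges suffice to make $H$ chordal; otherwise at least
  $k+\epsilon n^2$ are needed.
\end{theorem}

The clique of blocks, and the arguments by a four-cycle and a split
graph that go with it, are due to Cao and Sandeep; we prove what we use
of them.  The only result quoted in the proof of Theorem~\ref{thm:gap}
is Dinur's PCP theorem~\cite{dinur}, on which their proof also rests.

Theorem~\ref{thm:param} is about exact algorithms, so one may hope to
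prove it without the PCP theorem.  The obstacle is an error term, of
order $n^2$, that both the reduction of~\cite{cao} and ours leave
undetermined.  The older route through linear arrangement, even as
improved by Bliznets et al.~\cite{bliznets}, reaches only the exponent
$1/4$ in place of $1/2$ without a further conjecture.  We give a second
reduction that has no error term.  It uses graphs covered by three
cliques, as does Bonnet's reduction for treewidth~\cite{bonnet}.  We
are not aware of an earlier reduction from \textsc{3sat} to minimum
fill-in with linearly many vertices.

\begin{theorem}\label{thm:exact}
  A \textsc{3sat} formula with $m$ clauses can be turned in polynomial
  time into a graph $H$ on at most $200m$ vertices and an integer
  $k=O(m^2)$ such that the formula is satisfiable if and only if $k$
  new edges suffice to make $H$ chordal.
\end{theorem}

Sections~\ref{sec:direct} and~\ref{sec:hardness} contain the complete
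proof of Theorems~\ref{thm:no-ptas}--\ref{thm:gap}.
Section~\ref{sec:exact}, which they do not use, proves
Theorem~\ref{thm:exact} and thereby gives an elementary proof of
Theorem~\ref{thm:param}.  Section~\ref{sec:remarks} discusses the reach
of the two reductions.

\section{The direct reduction}\label{sec:direct}

A \emph{fill-in} of a graph $H$ is a set $E_+$ of non-edges whose
addition gives a chordal graph $H+E_+$, and $\opt{H}$ denotes the least
size of a fill-in.  By repeating literals, we assume that every clause
is a list of exactly three literals.  For a formula $F$, let $u(F)$ be
the least number of clauses that an assignment leaves unsatisfied.

A formula $F$ with $m$ clauses has $3m$ \emph{occurrences} of literals.
Two of them \emph{conflict} if they are in the same clause or their
literals are negations of each other.  A conflict-free set has at most
one occurrence in each clause, and its literals can be made true
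simultaneously.  Conversely, any assignment gives a conflict-free set
with one true occurrence from each satisfied clause.  Hence
\begin{equation}\label{eq:karp}
  \text{a largest conflict-free set has $m-u(F)$ occurrences.}
\end{equation}
The \emph{type} of an occurrence is the pair in
$\{1,2,3\}\times\{+,-\}$ formed by its position in its clause and its
sign.  Conflicting occurrences have different types.

\begin{reduction}\label{red:direct}
  Let $F$ be a formula with $m$ clauses and $w$ a positive integer.
  Take a clique $U$ made of six blocks of $w$ vertices, one block for
  each type.  Add the $3m$ occurrences as vertices.  Join each of them
  to the occurrences it conflicts with, and to all of $U$ except the
  block of its own type.
\end{reduction}

\begin{lemma}\label{lem:direct}
  The graph $H$ built by Reduction~\ref{red:direct} has $3m+6w$
  vertices, and
  \[
    \big(2m+u(F)\big)w \;\le\; \opt{H} \;\le\; \big(2m+u(F)\big)w+5m^2.
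  \]
\end{lemma}
\begin{proof}
  Let $E_+$ be a fill-in, and let $I$ be the set of occurrences that
  still have a non-neighbor in $U$ in the graph $H+E_+$.  Suppose that
  $x,y\in I$ conflict, and let $x',y'\in U$ be respective
  non-neighbors.  Then $x'$ is in the block of the type of $x$, and
  $y'$ is in the block of the type of $y$.  These blocks are different,
  so $x\,y\,x'\,y'$ is a cycle without a chord, a contradiction.  Thus
  $I$ is conflict-free, and by~\eqref{eq:karp} at least $2m+u(F)$
  occurrences lie outside $I$.  Each of them has received $w$ new edges
  to $U$, which gives the lower bound.

  For the upper bound, let $I$ be a largest conflict-free set, and turn
  $V(H)\setminus I$ into a clique.  This adds $(2m+u(F))w$ edges between
  occurrences and $U$, and at most $\binom{3m}{2}\le 5m^2$ edges between
  occurrences.  The result is chordal: a cycle on four or more vertices
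  either lies in the clique, or has a vertex in the independent set
  $I$, whose two neighbors on the cycle are then adjacent.
\end{proof}

\section{The hardness results}\label{sec:hardness}

We use the PCP theorem with nearly linear length, which
Dinur~\cite{dinur} proved building on Ben-Sasson and Sudan~\cite{bs}.
The following is its usual form for formulas (see, e.g.,
\cite[Section~5]{mit}).  It puts no bound on how often a variable
occurs.

\begin{theorem}[\cite{dinur}]\label{thm:pcp}
  There are constants $\gamma,c>0$ and a polynomial-time algorithm that
  turns a \textsc{3sat} formula $F_0$ of size $s$ into a \textsc{3sat}
  formula $F$ with $m=O(s\log^c s)$ clauses such that $u(F)=0$ if $F_0$
  is satisfiable, and $u(F)\ge\gamma m$ otherwise.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Let $b=\lceil 6/\gamma\rceil$ and $\epsilon=(6b+3)^{-2}$.  Apply
  Theorem~\ref{thm:pcp} to the given formula $F_0$, apply
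  Reduction~\ref{red:direct} to $F$ with $w=bm$, and set
  $k=(2b+5)m^2$.  The graph $H$ has $n=(6b+3)m$ vertices, so $k\le n^2$
  and $\epsilon n^2=m^2$.  By Lemma~\ref{lem:direct}, if $F_0$ is
  satisfiable then $\opt{H}\le k$, and otherwise
  \[
    \opt{H}\ge(2+\gamma)bm^2\ge(2b+6)m^2=k+\epsilon n^2. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:no-ptas}--\ref{thm:param}]
  Given a formula of size $s$, take $\epsilon$, $H$, and $k$ from
  Theorem~\ref{thm:gap}.  The two objectives differ by the fixed number
  $|E(H)|$, and both optima are less than $n^2$.  A
  $(1+\epsilon)$-approximate solution for either is therefore a fill-in
  $E_+$ with
  \[
    \opt{H}\le|E_+|<\opt{H}+\epsilon n^2.
  \]
  So the formula is satisfiable if and only if $|E_+|<k+\epsilon n^2$.

  If $E_+$ can be found in polynomial time, then P $=$ NP, which proves
  Theorem~\ref{thm:no-ptas}.  For the other two theorems we may assume
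  $\delta<1/2$.  If $E_+$ can be found in time $2^{O(n^{1-\delta})}$,
  then, as $n=O(s\log^c s)$, we solve \textsc{3sat} in time
  $2^{O(s^{1-\delta/2})}$.  This contradicts \textsc{sh} and proves
  Theorem~\ref{thm:subexp}.  Finally, the formula is satisfiable if and
  only if $\opt{H}\le k$.  Since $k\le n^2$, an algorithm as in
  Theorem~\ref{thm:param} would decide this in time
  $2^{O(n^{1-2\delta})}$, with the same contradiction.
\end{proof}

\section{The exact reduction}\label{sec:exact}

We now prove Theorem~\ref{thm:param} without Theorem~\ref{thm:pcp}.
Let $G$ be a multigraph, with loops allowed.  A bipartition of its
vertices leaves an edge \emph{uncut} if both ends are on the same side.
Let $\beta(G)$ be the least possible number of uncut edges, so that a
maximum cut has $|E(G)|-\beta(G)$ edges.

\begin{reduction}\label{red:exact}
  Take two disjoint copies of $G$ and replace every edge by two opposite
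  arcs $e$ and $\bar e$.  Call this digraph $D$; it has $M=4|E(G)|$
  arcs.  Create three vertices $a_e,b_e,c_e$ for each arc $e$, forming
  sets $A,B,C$, and two further sets $U_A,U_C$ of $M$ vertices each.
  With $U=U_A\cup U_C$, turn each of
  \[
    A\cup U_C,\qquad B\cup U,\qquad C\cup U_A
  \]
  into a clique.  Finally add the following edges, called \emph{links}:
  $a_eb_e$ and $b_ec_e$ for every arc $e$, and $c_ea_f$ whenever $e$
  ends where $f$ starts.
\end{reduction}

Let $H$ be the resulting graph, which has $5M$ vertices.  Among the
links there is a perfect matching between any two of $A$, $B$, and $C$:
\[
  P_1=\{a_eb_e\},\qquad P_2=\{b_ec_e\},\qquad P_3=\{c_ea_{\bar e}\}.
\]
Two edges $xx'$ and $yy'$ of the same matching, where $x$ and $y$ are
in the same one of $A,B,C$, give a cycle $x\,y\,y'\,x'$.  Its
\emph{diagonals} $xy'$ and $yx'$ are both absent from $H$, except when
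the two edges are $c_ea_{\bar e}$ and $c_fa_{\bar f}$ with $e$ and $f$
ending at the same vertex; then both are present.  We call the cycle a
\emph{square} if both are absent, and let $\sigma$ be the number of
squares.  Every non-edge inside $A\cup B\cup C$ is a diagonal of
exactly one square.  The other non-edges of $H$ are the pairs in
$A\times U_A$ and $C\times U_C$.

The next argument is the one used by Bonnet~\cite{bonnet} for graphs
partitioned into three cliques.  It needs two classical facts: a chordal
graph is the intersection graph of a family of subtrees of a
tree~\cite{gavril}, and pairwise intersecting subtrees of a tree have a
common node.

\begin{proposition}\label{prop:center}
  For every fill-in $E_+$ of $H$, some clique $Q$ of $H+E_+$ contains
  $U$ and at least one end of every link.
\end{proposition}
\begin{proof}
  Represent $H+E_+$ by subtrees.  For each of the three cliques of
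  Reduction~\ref{red:exact}, choose a node common to its subtrees.  The
  three paths between the chosen nodes share a node $p$.  Let $Q$
  consist of the vertices whose subtrees contain $p$.  The subtree of a
  vertex of $U$ contains two of the three chosen nodes, and hence $p$.
  So does the union of the subtrees of the two ends of a link, which is
  itself a subtree.
\end{proof}

Every square must receive one diagonal, and a square inside $Q$
receives both.  Together with the edges to $U$, this accounts for a
minimum fill-in exactly.

\begin{lemma}\label{lem:exact}
  With $t=2\beta(G)$, we have $\opt{H}=M^2+\sigma+2\binom{t}{2}$.
\end{lemma}
\begin{proof}
  For the lower bound, let $E_+$ be a fill-in, take $Q$ from
  Proposition~\ref{prop:center}, and let $r_i$ be the number of edges of
  $P_i$ inside $Q$.  Then $Q$ has $M+r_3$ vertices in $A\cup C$, each
  with $M$ new edges to $U$.  Hence
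  \begin{equation}\label{eq:count}
    |E_+|\ge M(M+r_3)+\sigma+\binom{r_1}{2}+\binom{r_2}{2}.
  \end{equation}
  Let $S$ be the set of vertices $v$ of $D$ such that $a_f\in Q$ for all
  arcs $f$ starting at $v$, and let $T$ be the set of the others.  As $Q$
  meets every link, $c_e\in Q$ for all arcs $e$ ending in $T$.  Consider
  an uncut arc $e$.
  \begin{itemize}
  \item If $e$ is inside $S$, then $Q$ contains $a_e$, $a_{\bar e}$, and
    an end of $b_ec_e$.  So it contains the edge $a_eb_e$ or the edge
    $c_ea_{\bar e}$.
  \item If $e$ is inside $T$, then $Q$ contains $c_e$, $c_{\bar e}$, and
    an end of $a_eb_e$.  So it contains the edge $b_ec_e$ or the edge
    $c_{\bar e}a_e$.
  \end{itemize}
  Different arcs give different edges here, and at least $4\beta(G)=2t$
  arcs are uncut.  Thus $r_1+r_2+r_3\ge 2t$.  Now $M\ge t$, and
  $\binom{r}{2}\ge\binom{t}{2}+t(r-t)$ for every integer $r\ge0$, the
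  difference being $(r-t)(r-t-1)/2$.  So~\eqref{eq:count} gives
  \[
    |E_+|\ge M^2+\sigma+2\binom{t}{2}+t(r_1+r_2+r_3-2t)
    \ge M^2+\sigma+2\binom{t}{2}.
  \]

  For the upper bound, use an optimal bipartition of $G$ on the first
  copy, and the same bipartition with its sides exchanged on the second.
  This splits $D$ into sets $S$ and $T$, each with exactly $t$ arcs
  inside.  Put
  \[
    Q=U\cup\{a_e: e\text{ starts in }S\}\cup\{c_e: e\text{ ends in }T\}
    \cup\{b_e: e\text{ is not from $S$ to $T$}\}.
  \]
  This set meets every link.  It contains the edge $a_eb_e$ exactly when
  $e$ is inside $S$, the edge $b_ec_e$ exactly when $e$ is inside $T$,
  and no edge of $P_3$.  So it has $M$ vertices in $A\cup C$ and contains
  $2\binom{t}{2}$ squares.

  Arrange $A\setminus Q$, $B\setminus Q$, and $C\setminus Q$ in three
  lists.  In the first, keep arcs with the same start consecutive; in the
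  last, keep arcs with the same end consecutive.  No edge joins two
  different lists.  Turn $Q$ into a clique, and join each listed vertex
  to every vertex of $Q$ that is adjacent in $H$ to an earlier vertex of
  its list.  Now order the vertices list by list, with $Q$ last.  The
  later neighbors of every vertex form a clique, so the new graph is
  chordal: a cycle on four or more vertices has a chord between the two
  neighbors of its first vertex.

  The new edges at $U$ are the $M^2$ edges that come from turning $Q$
  into a clique.  It remains to show that a square $x\,y\,y'\,x'$ not
  inside $Q$ receives only one diagonal.  Name its vertices so that
  $x\notin Q$ and $y$ does not precede $x$ in the list of $x$.  Let $N$
  be the set of neighbors of $y'$ in $H$ that lie in the same one of
  $A,B,C$ as $x$ and $y$.  Then $y\in N$ and $x\notin N$.  The set $N$ is
  a single vertex, or all $a_e$ with a given start, or all $c_e$ with a
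  given end.  It thus lies inside $Q$ or is consecutive in the list.  In
  either case no vertex of $N$ precedes $x$ in the list, and so $xy'$ is
  not added.
\end{proof}

What remains is the textbook passage from \textsc{3sat} to maximum cut
through not-all-equal constraints, which we include to exhibit its size.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Discard unused variables, and introduce a new variable $y_j$ for each
  clause $j$.  The multigraph $G$ has a vertex for each literal and one
  more vertex $z$.  Join the two literals of every variable.  For clause
  $j$, say $\ell_1\vee\ell_2\vee\ell_3$, add six new edges forming the
  triangles $\ell_1\ell_2y_j$ and $\bar y_j\ell_3z$.  There are at most
  $10m$ edges in all.

  A triangle has one or three uncut edges.  So $\beta(G)\le 2m$ if and
  only if some bipartition separates every literal from its negation and
  splits every triangle.  Read the side of $z$ as false.  If a clause has
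  three false literals, then no value of $y_j$ splits both of its
  triangles; otherwise $y_j=\neg(\ell_1\vee\ell_2)$ does.  Hence the
  formula is satisfiable if and only if $\beta(G)\le 2m$.

  Reduction~\ref{red:exact} turns $G$ into a graph $H$ on $5M\le 200m$
  vertices.  By Lemma~\ref{lem:exact}, $\beta(G)\le 2m$ if and only if
  $\opt{H}\le k$, where $k=M^2+\sigma+2\binom{4m}{2}=O(m^2)$.
\end{proof}

Theorem~\ref{thm:param} follows again: for $\delta<1/2$, an algorithm
running in time $2^{O(k^{1/2-\delta})}\cdot n^{O(1)}$ would solve
\textsc{3sat} in time $2^{O(s^{1-2\delta})}$.

\section{Concluding remarks}\label{sec:remarks}

Lemma~\ref{lem:direct} uses only two properties of chordal graphs: they
have no induced four-cycle, and they include all split graphs, that is,
all graphs made of a clique and an independent set.  The shorter proof
therefore keeps the generality noted in~\cite{cao}.
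Theorems~\ref{thm:no-ptas}--\ref{thm:gap} hold for completion to any
class with these two properties.

Interval graphs are not such a class, and the completion built in
Lemma~\ref{lem:exact}, with its three branches, need not be an interval
graph either.  Bonnet~\cite{bonnet-constant} has recently excluded all
constant ratios for interval completion under P $\ne$ NP, starting from
the much deeper constant-factor hardness of uniform sparsest cut.  It
would be interesting to exclude an approximation scheme for that problem
by a reduction as short as Reduction~\ref{red:direct}.

Finally, we have removed the PCP theorem only from
Theorem~\ref{thm:param}.  We do not know how to prove
Theorem~\ref{thm:no-ptas} or Theorem~\ref{thm:subexp} without it.

{\small
\begin{thebibliography}{99}

\bibitem{agrawal} A.~Agrawal, P.~Klein, and R.~Ravi.  Cutting down on
  fill using nested dissection: Provably good elimination orderings.  In
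  \emph{Graph Theory and Sparse Matrix Computation}, Springer, 1993.

\bibitem{alimonti} P.~Alimonti and V.~Kann.  Some APX-completeness
  results for cubic graphs.  \emph{Theoret.\ Comput.\ Sci.}, 237, 2000.

\bibitem{bs} E.~Ben-Sasson and M.~Sudan.  Short PCPs with polylog query
  complexity.  \emph{SIAM J. Comput.}, 38, 2008.

\bibitem{bliznets} I.~Bliznets, M.~Cygan, P.~Komosa, L.~Mach, and
  M.~Pilipczuk.  Lower bounds for the parameterized complexity of minimum
  fill-in and other completion problems.  In \emph{SODA}, 2016.
  arXiv:1508.05282.

\bibitem{bonnet} \'E.~Bonnet.  Treewidth inapproximability and tight ETH
  lower bound.  \emph{J. ACM}, 73(5), 2026.  arXiv:2406.11628.

\bibitem{bonnet-constant} \'E.~Bonnet.  Constant-factor hardness of
  treewidth and related parameters.  arXiv:2612.04558, 2026.

\bibitem{bekp} \'E.~Bonnet, B.~Escoffier, E.~J. Kim, and V.~Th. Paschos.
  On subexponential and FPT-time inapproximability.
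  \emph{Algorithmica}, 71, 2015.

\bibitem{cao} Y.~Cao and R.~B. Sandeep.  Minimum fill-in:
  Inapproximability and almost tight lower bounds.  In \emph{SODA}, pages
  875--880, 2017.  arXiv:1606.08141.

\bibitem{dinur} I.~Dinur.  The PCP theorem by gap amplification.
  \emph{J. ACM}, 54(3), 2007.

\bibitem{fomin} F.~V. Fomin and Y.~Villanger.  Subexponential
  parameterized algorithm for minimum fill-in.  \emph{SIAM J. Comput.},
  42, 2013.

\bibitem{gavril} F.~Gavril.  The intersection graphs of subtrees in trees
  are exactly the chordal graphs.  \emph{J. Combin.\ Theory Ser.~B}, 16,
  1974.

\bibitem{karp} R.~M. Karp.  Reducibility among combinatorial problems.
  In \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem{marx} D.~Marx.  On the optimality of planar and geometric
  approximation schemes.  In \emph{FOCS}, 2007.

\bibitem{mit} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei,
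  T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.  ETH is dead, long live SH.
  arXiv:2611.02650, 2026.

\bibitem{natanzon} A.~Natanzon, R.~Shamir, and R.~Sharan.  A polynomial
  approximation algorithm for the minimum fill-in problem.  \emph{SIAM J.
    Comput.}, 30, 2000.

\bibitem{py} C.~H. Papadimitriou and M.~Yannakakis.  Optimization,
  approximation, and complexity classes.  \emph{J. Comput.\ System Sci.},
  43, 1991.

\bibitem{rose} D.~J. Rose.  A graph-theoretic study of the numerical
  solution of sparse positive definite systems of linear equations.  In
  \emph{Graph Theory and Computing}, Academic Press, 1972.

\bibitem{stearns} R.~E. Stearns and H.~B. Hunt III.  Power indices and
  easier hard problems.  \emph{Math.\ Systems Theory}, 23, 1990.

\bibitem{wu} Y.~Wu, P.~Austrin, T.~Pitassi, and D.~Liu.
  Inapproximability of treewidth and related problems.  \emph{J. Artif.\
    Intell.\ Res.}, 49, 2014.

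\bibitem{yannakakis} M.~Yannakakis.  Computing the minimum fill-in is
  NP-complete.  \emph{SIAM J. Algebraic Discrete Methods}, 2, 1981.

\end{thebibliography}
}
\end{document}
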